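\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lie}{Lie}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\begin{document}
\title[Slowly growing entire curves]{Projective manifolds over $\Q$ whose slowly growing entire curves lie in a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For all $n\ge3$ and $N\ge0$ we construct a projective $n$-fold over $\Q$, with dense entire curves and Zariski dense rational points, in which one hypersurface contains all entire curves with derivative $O(|z|^N)$. The case $N=0$ answers a question of Winkelmann. We also determine which abelian varieties become examples of his type after blowing up, and show that the critical exponent for his construction is $1/2$.
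\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a compact complex manifold with a hermitian metric. For an entire curve, i.e.\ a non-constant holomorphic map $f:\C\to X$, put
\[
M_f(R)=\max_{|z|\le R}\|f'(z)\|.
\]
If $M_f$ is bounded, $f$ is a Brody curve. By \cite{B}, such a curve exists as soon as $X$ contains any entire curve.

Winkelmann (\cite{W1}, see also \cite{W2}) showed that one cannot prescribe where it lies. He blew up a very general abelian threefold along a suitable smooth curve. The resulting manifold has a dense entire curve through each point, while all its Brody curves lie in the exceptional divisor.

In the last section of \cite{W1} he raises the question whether there is such an example over a number field. This matters for the conjectural analogy between entire curves and rational points. Moreover, his argument shows that $M_f$ is unbounded for curves outside the exceptional divisor, but gives no rate. We settle both points.

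\begin{maintheorem}
For every $n\ge 3$ and every $N\ge0$ there are a projective manifold $X$ of dimension $n$ and a hypersurface $Z\subset X$, both defined over $\Q$, with the following properties:
\begin{enumerate}
\item $X(\Q)$ is Zariski dense.
\item Every point of $X$ lies on an entire curve with dense image.
\item Every entire curve $f$ with $f(\C)\not\subset Z$ satisfies
\[
\lim_{R\to\infty}M_f(R)/R^N=\infty.
\]
\end{enumerate}
In particular, all Brody curves lie in $Z$.
\end{maintheorem}

Our manifolds are birational to abelian varieties. Within this class $X$ has to depend on $N$ (prop.~\ref{upper}). We characterize the abelian varieties which have a blow-up whose Brody curves lie in a hypersurface, and find the smallest possible center (thm.~\ref{class}). For a single blow-up of an abelian threefold along a smooth curve, as in \cite{W1}, every $N<1/2$ can be reached and no $N>1/2$ can (thm.~\ref{half}). Finally, already on a surface there can be a point which lies on a dense entire curve but on no Brody curve (prop.~\ref{surface}).

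Three ideas are taken from \cite{W1}: a line which narrowly misses the center acquires a large derivative, real subtori of dimension three have to be controlled, and the center should consist of many translates. Duval \cite{D} explains the first of these for the blow-up of a point. Property (2) is not new; it also follows from the birational invariance of the Oka-1 property \cite{FL}. The recent counterexamples in \cite{O} concern a different invariant, the Kobayashi--Eisenman pseudovolume, and are not used here.

\section{Proof of the Main theorem}
Throughout, $A=\C^n/\Gamma$ is an abelian variety with its flat metric. A {\em modification} of $A$ is a birational morphism $\pi:X\to A$ from a projective manifold. We write $Z$ for its exceptional divisor. Then $\pi(Z)$ has codimension at least two, and $\pi$ is an isomorphism over its complement. The notation $a\ll b$ means $a=O(b)$, and $a\asymp b$ means $a\ll b\ll a$.

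For a subgroup $\Lambda\subset\Gamma$ with basis $\lambda_1,\dots,\lambda_k$, let $V(\Lambda)$ and $V_\C(\Lambda)$ be the norms of $\lambda_1\wedge\dots\wedge\lambda_k$ in the real and in the complex exterior power of $\C^n$. Gram--Schmidt orthogonalization shows $V_\C\le V$. The real subtorus spanned by $\Lambda$ is {\em totally real}, i.e.\ its Lie algebra contains no complex line, iff $V_\C(\Lambda)\ne0$.

\begin{definition}
Let $\kappa\ge1$. We say that $A$ satisfies $D(k,\kappa)$ if
$V_\C(\Lambda)\gg V(\Lambda)^{1-\kappa}$ for all $\Lambda\subset\Gamma$ of rank $k$. We call $A$ {\em diophantine} if $D(2,\kappa)$ and $D(3,\kappa)$ hold for some $\kappa$.
\end{definition}

Note that $D(1,1)$ always holds. The main theorem rests on the first of the following three results.

\begin{theorem}\label{growth}
Let $A$ be diophantine and defined over a subfield $\K\subset\C$. For every $N$ there is a modification, defined over $\K$, such that $M_f(R)/R^N\to\infty$ for every entire curve $f$ not contained in $Z$.
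\end{theorem}

\begin{theorem}\label{class}
For any abelian variety $A$ and $2\le q\le n$ the following are equivalent:
\begin{enumerate}
\item There is a modification such that $\pi(Z)$ has codimension at least $q$ and some hypersurface contains all Brody curves.
\item All real subtori of dimension less than $2q$ are totally real.
\end{enumerate}
\end{theorem}

For $q=2$ the condition on $\pi(Z)$ is empty.

\begin{theorem}\label{half}
For almost every principally polarized abelian threefold $A$ and every $\alpha<1/2$ there is a smooth curve $C\subset A$, not necessarily connected, such that $M_f(R)/R^\alpha\to\infty$ for every entire curve $f$ in the blow-up along $C$ which is not contained in $Z$.

If $\alpha>1/2$, then in any blow-up of an abelian variety along a submanifold almost every point lies on an entire curve with $M_f(R)\ll R^\alpha$.
\end{theorem}

The idea is as follows. If $A$ is diophantine, a linear disc of radius $L$ is nearly invariant, at a resolution $L^{-\delta}$, under translations in four real directions. Hence it comes within $L^{-\delta}$ of a suitable fixed subvariety $\{g_1=g_2=0\}$. If it passes at distance $\varepsilon$, then $g_1/g_2^m$ or $g_2/g_1^m$ has spherical derivative of size $\varepsilon^{-m}$. So we make these functions holomorphic by blowing up. Diophantine varieties over $\Q$ are supplied by complex multiplication.

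\begin{proof}[Proof of theorem~\ref{growth}]
By prop.~\ref{weak} there is, for some $\delta>0$, a $\delta$-intercepting family of sheets $(S,g)$ whose equations $g=(g_1,g_2)$ are rational functions over the algebraic closure $\bar\K\subset\C$. Choose $m\ge1$ with $2m\delta/3>N$. Let $J$ be the product of the base ideals of all the maps $g_1/g_2^m,\ g_2/g_1^m:A\dashrightarrow\P_1$ and of their conjugates over $\K$. This ideal is defined over $\K$. By \cite{H} it becomes invertible on a modification defined over $\K$. Then each factor of $J$ becomes invertible, so all our maps become morphisms. Now prop.~\ref{rate} applies.
\end{proof}

\begin{proof}[Proof of the main theorem]
By prop.~\ref{overQ} there is a diophantine $A$ of dimension $n$ over $\Q$ such that $A(\Q)$ is Zariski dense. Take the modification given by thm.~\ref{growth} for $\K=\Q$. It satisfies (3). It satisfies (1) because it is birational to $A$ over $\Q$, and (2) is prop.~\ref{dense}.
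\end{proof}

Theorems~\ref{class} and \ref{half} are proved in sections~\ref{sec-center} and \ref{sec-half}.

\section{Entire curves in modifications}
Let $\pi:X\to A$ be any modification and $Y=\pi(Z)$. An entire curve in $A$ which is not contained in $Y$ lifts to $X$. Conversely, for $f:\C\to X$ the map $\pi\circ f$ lifts to a map $P:\C\to\C^n$ with $|P'|\ll\|f'\|$. In particular $P$ is affine-linear if $f$ is a Brody curve. If $f$ is non-constant and $P$ is constant, then $f(\C)\subset Z$.

\begin{proposition}\label{dense}
Every $x\in X$ lies on a dense entire curve.
\end{proposition}
\begin{proof}
Embed $X$ in a projective space and write $\pi^{-1}=[u_0:\dots:u_l]$ with $u_i$ holomorphic near $\pi(x)$. Choose a germ $\gamma:(\C,0)\to(X,x)$, not contained in $Z$, such that the least vanishing order $e$ of the functions $u_i\circ\pi\circ\gamma$ is finite. By Weierstrass interpolation there is an entire curve in $A$ which has the same $e$-jet at $0$ as $\pi\circ\gamma$ and maps $\{1,2,\dots\}$ to a dense subset of $A\setminus Y$. Its lift is dense and maps $0$ to $x$.
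\end{proof}

\begin{proposition}\label{upper}
There is a number $m$ such that, for every $\alpha>1/2$, almost every point of $X$ lies on an entire curve with $M_f(R)\ll R^{m\alpha}$. For the blow-up along a submanifold one can take $m=1$.
\end{proposition}
\begin{proof}
The \L ojasiewicz inequality for the Jacobian of $\pi$ gives $\|d\pi^{-1}_x\|\ll\dist(x,Y)^{-m}$ for some $m$. For the blow-up along a submanifold with local equations $g$ we have $\pi^{-1}(x)=(x,[g(x)])$, so $m=1$ works.

Take $v\in\Gamma\setminus\{0\}$. The curves $z\mapsto x+zv$ have period $1$. The $\varepsilon$-neighbourhood of $Y$ has volume $O(\varepsilon^4)$, and the square $0\le\Re z\le1$, $l\le\Im z\le l+1$ is covered by $O(\varepsilon^{-2})$ discs of radius $\varepsilon$. Hence the $x$ for which the image of this square comes within $\varepsilon$ of $Y$ form a set of measure $O(\varepsilon^2)$, uniformly in $l\in\Z$. Thus for almost every $x$ the curve misses $Y$. Taking $\varepsilon=|l|^{-\alpha}$ and using the Borel--Cantelli lemma, we obtain $\dist(x+zv,Y)\gg(1+|z|)^{-\alpha}$ for almost every $x$. The lift of such a curve has the stated growth.
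\end{proof}

\section{Curves passing close to the center}
We begin with a version of \cite[prop.~2]{W1} for any codimension.

\begin{proposition}\label{miss}
Let $x\in A$ and $v\in\C^n\setminus\{0\}$, and let $T$ be the closure of $\C v$ in $A$. Let $W$ be a real subspace with $\C v\subsetneq W\subset\Lie T$, and let $y\in x+T$. Let $g=(g_1,\dots,g_q)$ be holomorphic near $y$, with $g(y)=0$ and $dg_y$ injective on $W$. Assume that $[g]\circ\pi$ extends to a holomorphic map to $\P_{q-1}$ near $\pi^{-1}(y)$.

Then there is no Brody curve $f$ in $X$ with $\pi(f(z))=x+zv$.
\end{proposition}
\begin{proof}
The map $w\mapsto g(y+w)$ is injective near $0\in W$. So there is an $r>0$ such that, for all small $w\in W\setminus\C v$, $g$ has no zero on the disc $\{y+w+zv:|z|\le r\}$. Since $x+\C v$ is dense in $x+T$, we find $y_i\in x+\C v$ with $y_i\to y$ and $g(y_i+zv)\ne0$ for $|z|\le r$.

If $f$ existed, the maps $z\mapsto[g(y_i+zv)]$ would be equicontinuous. After passing to a subsequence and renumbering the components, we would have $|g|\ll|g_1|$ at $y_i+zv$, uniformly in $i$ and for $z$ in a fixed smaller disc. The zero-free functions $g_1(y_i+zv)$ converge there to a function vanishing at $0$. By Hurwitz's theorem $g_1(y+zv)\equiv0$, and then $g(y+zv)\equiv0$. This contradicts $dg_y(v)\ne0$.
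\end{proof}

For the quantitative version, put $\Delta_L=\{z\in\C:|z|\le L\}$.

\begin{definition}
A {\em sheet} is a pair $(S,g)$ where $S\subset A$ is compact and $g=(g_1,g_2)$ is holomorphic near $S$ and vanishes on $S$. Let $0<\delta\le1$. A finite family of sheets is {\em $\delta$-intercepting} if there are $c,L_0>0$ with the following property. For all $L\ge L_0$, $x\in A$ and orthonormal $u,v\in\C^n$ there are a sheet $(S,g)$ of the family and a point $y\in S$ such that
\[
\dist(y,x+\Delta_Lv)\le L^{-\delta},\qquad
|dg_y(w)|\ge c|w|\quad(w\in\C u+\C v).
\]
\end{definition}

\begin{proposition}\label{rate}
Let $m\ge1$. Assume that, for each sheet $(S,g)$ of a $\delta$-intercepting family, $g_1/g_2^m$ and $g_2/g_1^m$ induce holomorphic maps to $\P_1$ near $\pi^{-1}(S)$. Then $M_f(R)/R^N\to\infty$ for every entire curve $f$ not contained in $Z$ and every
\[
N<\min(m\delta,\ 1+2m\delta/3).
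\]
\end{proposition}
\begin{proof}
Let $P:\C\to\C^n$ lift $\pi\circ f$. If $P$ is transcendental, $M_f$ grows faster than every power by Cauchy's estimates. So let $P$ be a polynomial of degree $d\ge1$. For large $R$ put
\[
s=|P'(R/2)|\asymp R^{d-1},\quad v=P'(R/2)/s,\quad
\gamma(\zeta)=P(R/2+\zeta/s).
\]
Let $L=sR/8$ if $d=1$ and $L=R^{d/3}$ if $d\ge2$. For $|\zeta|\le2L$ we have $|R/2+\zeta/s|\le R$ and $\gamma''(\zeta)=O(L^{-3})$. Hence
\[
\gamma(\zeta)=\gamma(0)+\zeta v+O(L^{-1}),\qquad\gamma'(\zeta)=v+O(L^{-2}).
\]

Fix $0<\delta'<\delta$, put $\varepsilon=L^{-\delta'}$ and choose a unit vector $u\perp v$. Apply the definition to $x=\gamma(0)-\varepsilon u$. We get a sheet, a point $y$ on it and $\zeta_0\in\Delta_L$ such that $\gamma(\zeta_0+\varepsilon t)=y+\varepsilon(u+tv)+o(\varepsilon)$ in $A$, as $R\to\infty$ and uniformly for bounded $t\in\C$. Thus
\[
\varepsilon^{-1}g(\gamma(\zeta_0+\varepsilon t))=dg_y(u+tv)+o(1).
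\]
By symmetry we may assume $|(dg_1)_y(v)|\ge c/2$. Then the first component of $dg_y(u+tv)$ vanishes at some $t_0=O(1)$, and there the second has modulus at least $c$. By Rouch\'e's theorem $g_1\circ\gamma$ has a zero $\zeta_1=\zeta_0+\varepsilon(t_0+o(1))$. At this point $|g_2\circ\gamma|\asymp\varepsilon$ and $|(g_1\circ\gamma)'|\asymp1$. So $(g_1/g_2^m)\circ\gamma$ vanishes at $\zeta_1$, with derivative of modulus $\asymp\varepsilon^{-m}$.

The map to $\P_1$ induced by $g_1/g_2^m$ has bounded differential near $\pi^{-1}(S)$. Therefore $M_f(R)\gg s\varepsilon^{-m}$. This is $\gg R^{m\delta'}$ for $d=1$ and $\gg R^{1+2m\delta'/3}$ for $d\ge2$. Now take $\delta'$ close to $\delta$.
\end{proof}

\section{Controlling real subtori of dimension three}
We recall some facts from \cite{ST}. An abelian variety is of CM type if it is isogenous to a product of simple varieties $\C^\Phi/\Phi(\mathfrak a)$. Here $\mathfrak a$ is a lattice in a CM field $K$, and $\Phi$ contains one embedding $K\to\bar\Q$ from each complex conjugate pair. Such a quotient is simple iff $\Phi$ is primitive, which means (\cite[\S8.2]{ST}): for any two embeddings $\phi\ne\phi'$ there is a $\sigma\in{\rm Gal}(\bar\Q/\Q)$ such that exactly one of $\sigma\phi,\sigma\phi'$ lies in $\Phi$.

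\begin{proposition}\label{CM}
An abelian variety of CM type without abelian subvarieties of dimension one or two is diophantine.
\end{proposition}
\begin{proof}
We first show that all real subtori of dimension at most three are totally real. This property is invariant under isogenies. It passes to products, because a complex line projects onto a complex line in some factor. So let $A=\C^\Phi/\Phi(\mathfrak a)$ be simple of dimension $n\ge3$.

Suppose that three $\Q$-independent elements of $K$ have $\C$-dependent images under $\Phi$. Dividing by the first, we may take them to be $1,a,b$. For each embedding $\phi$ of $K$ let $p_\phi=(\phi(a),\phi(b))\in\C^2$. By assumption the points $p_\phi$ with $\phi\in\Phi$ lie on an affine line $\ell$, which we can take to be defined over $\bar\Q$. The others lie on $\bar\ell$. Since $1,a,b$ are $\Q$-independent, no line contains all the $p_\phi$. Thus $\ell\ne\bar\ell$.

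No $p_\phi$ is real. Otherwise the subfield $\Q(a,b)$ of the CM field $K$ would be totally real, and all the points would lie on $\ell$. A common point of $\ell$ and $\bar\ell$ is real. Hence
\[
\phi\in\Phi\iff p_\phi\in\ell.
\]
By primitivity the $p_\phi$ are therefore distinct. A Galois conjugate $\sigma\ell$ thus contains $n\ge3$ points of $\ell\cup\bar\ell$, and so it equals $\ell$ or $\bar\ell$. This means that $\sigma\Phi$ is always $\Phi$ or $\bar\Phi$. Then no $\sigma$ separates two elements of $\Phi$, contrary to primitivity.

Now let $A$ be as in the statement and let $\Lambda\subset\Gamma$ have rank $k\le3$. In suitable complex coordinates $\Gamma\subset F^n$ for a number field $F$. Consider the $k\times k$ minors of the coordinate matrix of a basis of $\Lambda$. They are fixed $F$-linear combinations of the Pl\"ucker coordinates of $\Lambda$ in $\Gamma$, which are integers of size $O(V(\Lambda))$. We have shown that some minor is non-zero. Its norm is a rational number with bounded denominator, and its conjugates are $O(V(\Lambda))$. Hence $V_\C(\Lambda)\gg V(\Lambda)^{1-[F:\Q]}$.
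\end{proof}

\begin{remark}
Neither an elliptic curve nor a real $3$-torus in an abelian surface is totally real. So for $A$ of CM type, theorems~\ref{growth} and \ref{class} give a dichotomy. If $A$ has a factor of dimension one or two, the union of the Brody curves is Zariski dense in every modification. Otherwise every exponent $N$ can be reached.
\end{remark}

\begin{proposition}\label{ae}
For almost every $\tau$ in the Siegel space of degree three, $\C^3/(\Z^3+\tau\Z^3)$ satisfies $D(2,\kappa)$ for all $\kappa>3/2$ and $D(3,\kappa)$ for all $\kappa>3$.
\end{proposition}
\begin{proof}
Let $\tau$ range over a compact set and define $\Pi_\tau:\C^6\to\C^3$ by $\Pi_\tau(x',x'')=x'+\tau x''$. For $\Lambda\subset\Z^6$ of rank $k\in\{2,3\}$ and covolume $V$, let $\theta$ be the smallest singular value of $\Pi_\tau$ on $\Lambda\otimes\C$. The other $k-1$ singular values are uniformly bounded below. This follows by compactness, since $\Pi_\tau$ is injective on $\R^6$ and a real $k$-plane spans a complex space of dimension at least $k-1$. Thus $V(\Pi_\tau\Lambda)\asymp V$ and $V_\C(\Pi_\tau\Lambda)\gg\theta V$.

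For a fixed unit vector $x$ and small $t$, the inequality $|\Pi_\tau x|\ll t$ forces $|x''|\gg1$. As $\tau\mapsto\tau x''$ maps the symmetric matrices onto $\C^3$, the inequality holds on a set of measure $O(t^6)$. The space $\P(\Lambda\otimes\C)$ has a $t$-net with $O(t^{2-2k})$ points. So $\{\tau:\theta\le t\}$ has measure $O(t^{8-2k})$, and in particular $\theta>0$ almost everywhere.

Each $\Lambda$ has a basis with $\prod|\lambda_i|\ll V$, whence $\sum_\Lambda V^{-s}<\infty$ for $s>6$. Since $(8-2k)\kappa>6$, the Borel--Cantelli lemma with $t=V^{-\kappa}$ finishes the proof.
\end{proof}

\section{Choosing the center}\label{sec-center}
Let $A$ be defined over $\K\subset\C$ and fix $2\le q\le n$. Let $G$ be the Grassmannian of real $2q$-planes in $\C^n$. Fix a very ample line bundle and a section $s_0$ with $s_0(0)\ne0$, both over $\K$.

By a {\em chart} we mean a system of local coordinates
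\[
g=(s_1/s_0,\dots,s_q/s_0),\qquad h=(s_{q+1}/s_0,\dots,s_n/s_0)
\]
centered at $0$, where the $s_i$ are sections over $\bar\K$ and $s_1=\dots=s_q=0$ is a smooth complete intersection. By Bertini's theorem the differentials $dg_0$ of charts are dense in ${\rm Hom}_\C(\C^n,\C^q)$.

Given charts $(g_j,h_j)$ with local inverses $\psi_j$, and a small $r>0$, we put
\[
g_{j,t}=g_j-th_j,\qquad S_{j,t}=\{\psi_j(ts,s):s\in\C^{n-q},\ |s|\le r\}
\]
for $t\in{\rm Hom}_\C(\C^{n-q},\C^q)$ with $|t|\le r$. Thus $g_{j,t}$ vanishes on $S_{j,t}$. Values $t\ne0$ are needed only in section~\ref{sec-half}.

Let $\chi$ be a smooth probability density supported in $|s|\le r$ and positive for $|s|\le r/2$. Given finite sets $\Sigma_j\subset A$, let $\nu_{j,t}$ be the image of $\chi(s)\,ds$ on $S_{j,t}$, convolved with the uniform probability measure on $\Sigma_j$. For $W\in G$ let $\lambda_W$ be the image in $A$ of the uniform probability measure on $\{w\in W:|w|\le r\}$. Let $dx$ be the Haar probability measure of $A$.

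\begin{lemma}\label{center}
There are finitely many charts $(g_j,h_j)$ and subsets $O_j\subset G$ such that:
\begin{enumerate}
\item Any two elements of $G$ lie in a common $O_j$.
\end{enumerate}
Moreover, for every sufficiently small $r$ there are $c,\rho>0$ such that:
\begin{enumerate}
\setcounter{enumi}{1}
\item $|(dg_{j,t})_y(w)|\ge c|w|$ for $y\in S_{j,t}$ and $w\in W\in O_j$.
\item If each $\Sigma_j$ is $\rho$-dense in $A$, there is a $c_1>0$ with $\lambda_W*\nu_{j,t}\ge c_1\,dx$ for all $j$, $|t|\le r$ and $W\in O_j$. In particular $S_{j,t}+\Sigma_j+W=A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $W\in G$ is complex-linearly equivalent to $\C^a\times\R^{2b}\times\{0\}$ with $a+b=q$. So some complex-linear map $\C^n\to\C^q$ is injective on $W$. The maps with this property form the complement of the zero set of a non-zero real polynomial. Hence for $W,W'\in G$ there is a chart such that $dg_0$ is injective on both, and then on all members of a compact neighbourhood $O$ of $\{W,W'\}$. Finitely many of the sets $O\times O$ cover $G\times G$. This gives (1), and (2) follows by continuity.

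For $W\in O_j$ consider the map $(w,s)\mapsto w+\psi_j(ts,s)$, where $w\in W$ and $|w|,|s|\le r$. As $r\to0$ its differential tends uniformly to the real-linear isomorphism $(w,s)\mapsto w+(d\psi_j)_0(0,s)$. So for small $r$ it is an embedding with bounded Jacobian, and the image of $\{|w|,|s|\le r/2\}$ contains a ball of some radius $2\rho$ about $0$, independent of $j,t,W$. On this ball the image measure has density bounded below. The translates of the ball by $\Sigma_j$ cover $A$, which proves (3).
\end{proof}

\begin{proof}[Proof of theorem~\ref{class}]
$(1)\Rightarrow(2)$. Suppose a subtorus $T$ of dimension less than $2q$ contains a line $\C v$. Then $\pi(Z)+T$ is compact and, for dimension reasons, of measure zero. For $x$ outside this set, the compact set $x+T$ misses $\pi(Z)$, so $z\mapsto x+zv$ lifts to a Brody curve. These curves cover a dense open subset of $X$.

$(2)\Rightarrow(1)$. Apply lemma~\ref{center} with $\K=\C$ and $t=0$. The base loci of the maps $[g_j]:A\dashrightarrow\P_{q-1}$ and of their translates by $\Sigma_j$ have codimension $q$. By \cite{H} all these maps become morphisms on a modification which is an isomorphism outside the base loci.

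Let $f$ be a Brody curve not contained in $Z$. Then $\pi(f(z))=x+zv$ with $v\ne0$. The closure $T$ of $\C v$ is not totally real, so $\dim T\ge2q$. Choose $W\in G$ with $\C v\subset W\subset\Lie T$, and $j$ with $W\in O_j$. By lemma~\ref{center}, $x+W$ meets $S_{j,0}+\Sigma_j$ in a point $y$, and at $y$ the differential of the corresponding translate of $g_j$ is injective on $W$. This contradicts prop.~\ref{miss}.
\end{proof}

\section{Dealing with long discs}\label{sec-discs}
From now on $q=2$. Let $\Gamma^*$ be the lattice of complex-linear forms $\xi$ on $\C^n$ with $\Re\xi(\Gamma)\subset\Z$. For $W\subset\C^n$ put $W^\perp=\{\xi:\Re\xi|_W=0\}$.

\begin{lemma}\label{count}
Let $|v|=1$ and $0<\sigma\le1\le Q$. Suppose that the real span of
\[
\Xi=\{\xi\in\Gamma^*:|\xi|\le Q,\ |\xi(v)|\le\sigma Q\}
\]
has codimension $k$. Then $\#\Xi\ll Q^{2n-k}$. If $k=0$, then $\#\Xi\ll Q^{2n}\sigma^2$. If $k\ge1$ and $D(k,\kappa)$ holds, then $\#\Xi\ll Q^{2n-k}\sigma^{1/\kappa}$. The constants do not depend on $v,\sigma,Q$.
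\end{lemma}
\begin{proof}
The first bound holds because the points of $\Gamma^*$ are uniformly separated. Let $B$ be the complex-linear map which multiplies $v$ by $\sigma$ and fixes its orthogonal complement. Let $\Lambda\subset\Gamma$ be the primitive subgroup of rank $k$ on which $\Re\xi$ vanishes for all $\xi\in\Xi$.

The forms $\xi\circ B^{-1}$ with $\xi\in\Xi$ have norm at most $2Q$. They lie in the lattice $(B\Gamma)^*\cap(B\Lambda)^\perp$ and span it over $\R$. So this lattice has a fundamental domain of diameter $O(Q)$. Its covolume is $V(B\Lambda)/V(B\Gamma)$, where $V(\{0\})=1$ and $V(B\Gamma)=\sigma^2V(\Gamma)$. Hence
\[
\#\Xi\ll Q^{2n-k}\sigma^2/V(B\Lambda).
\]
This settles $k=0$. For $k\ge1$ we have $V(B\Lambda)\ge\sigma^2V(\Lambda)$, and also $V(B\Lambda)\ge V_\C(B\Lambda)\ge\sigma V_\C(\Lambda)$. Therefore
\[
V(B\Lambda)^\kappa\ge\sigma^{2\kappa-1}V(\Lambda)^{\kappa-1}V_\C(\Lambda)\gg\sigma^{2\kappa-1}.\qedhere
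\]
\end{proof}

\begin{lemma}\label{plane}
Assume $D(2,\kappa)$ and $D(3,\kappa)$, and put $Q_0=L^{1/(5n\kappa)}$. For all large $L$ and every unit vector $v$ there is a real $4$-plane $W=W(v,L)$ such that $W^\perp$ contains all $\xi\in\Gamma^*$ with $|\xi|\le Q_0$ and $|\xi(v)|\le2L^{-1/2}$.
\end{lemma}
\begin{proof}
Otherwise lemma~\ref{count} applies with $k\le3$ and $\sigma\le2L^{-1/2}$. It gives $1\ll Q_0^{2n}L^{-1/(2\kappa)}=L^{-1/(10\kappa)}$, which is false for large $L$.
\end{proof}

We now measure the distance from a disc to the sheets by Fourier series. For a measure $\mu$ on $A$ put $\hat\mu(\xi)=\int e^{2\pi i\Re\xi}\,d\mu$. Fix a non-negative Schwartz function $\varphi$ on $\C^n$ of integral $1$ whose Fourier transform is supported in the unit ball. Let $F_Q$ be the $\Gamma$-periodization of $\varphi(Qx)$, normalized by $\int_AF_Q\,dx=1$. Then $F_Q\ge0$, and its Fourier coefficients have modulus at most $1$ and vanish for $|\xi|>Q$. For each $\theta<1$,
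\begin{equation}\label{tail}
\sup\{F_Q(x):\dist(x,0)\ge Q^{-\theta}\}\to0\qquad(Q\to\infty).
\end{equation}

Let $\mu$ be the image of a fixed smooth probability density supported in $\Delta_1$ under $z\mapsto x+Lzv$. For every $l$,
\begin{equation}\label{mu}
|\hat\mu(\xi)|\ll_l(1+L|\xi(v)|)^{-l}.
\end{equation}
Let $W=W(v,L)$ and let $j$ be any index with $W\in O_j$. For $a\in A$ put
\[
H(a)=\iint F_Q(p-y-a)\,d\mu(p)\,d\nu_{j,t}(y).
\]
Define $H_W$ in the same way with $\lambda_W*\nu_{j,t}$ in place of $\nu_{j,t}$. We record three facts.
\begin{itemize}
\item[(a)] $H_W\ge c_1$ everywhere, by lemma~\ref{center}.
\item[(b)] The Fourier coefficient of $H-H_W$ at $\xi$ has modulus at most $2|\hat\mu(\xi)\hat\nu_{j,t}(\xi)|$. It vanishes if $|\xi|>Q$ or $\xi\in W^\perp$.
\item[(c)] Fix $\theta<1$. If $Q$ is large and $H(a)\ge c_1/2$, then the disc $x+\Delta_Lv$ comes within $Q^{-\theta}$ of $a+\Sigma_j+S_{j,t}$, by (\ref{tail}).
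\end{itemize}

\begin{proposition}\label{weak}
Let $A$ be diophantine and let the $\Sigma_j$ be $\rho$-dense. Then the translates of the sheets $(S_{j,0},g_j)$ by the points of $\Sigma_j$ form a $\delta$-intercepting family for some $\delta>0$. If the $\Sigma_j$ consist of torsion points, all the equations are rational functions over $\bar\K$.
\end{proposition}
\begin{proof}
Given $x,u,v$ and a large $L$, choose $j$ such that $O_j$ contains both $W(v,L)$ and $\C u+\C v$. Take $Q=Q_0$ and $t=0$. By (b) and lemma~\ref{plane}, only frequencies with $|\xi|\le Q_0$ and $|\xi(v)|>L^{-1/2}$ occur in $H-H_W$. So (\ref{mu}) shows that $H-H_W\to0$ as $L\to\infty$, uniformly in all the data. By (a) and (c) the disc comes within $Q_0^{-1/2}$ of $\Sigma_j+S_{j,0}$. The bound for the differential is lemma~\ref{center}\,(2). Thus $\delta=1/(10n\kappa)$ works.
\end{proof}

\section{The exponent $1/2$}\label{sec-half}
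Let $A$ be a threefold with the properties in prop.~\ref{ae}, and let $\K=\C$. We fix $0<\delta<\delta_1<1/2$ and construct a $\delta$-intercepting family at random.

Each $S_{j,t}$, $t\in\C^2$, lies on the curve $C_{j,t}=\{s_1=t_1s_3,\ s_2=t_2s_3\}$ given by the sections of the $j$-th chart. This curve is smooth for $t=0$. The set of differences of points of two curves has dimension at most two. So we can choose the $\rho$-dense set $\Sigma_j$ such that the translates of $C_{j,0}$ by its points are disjoint. Smoothness and disjointness persist for $t$ in a neighbourhood of $0$. We draw $t$ from a smooth probability density with compact support in this neighbourhood, and write $\E$ for expectation.

The next lemma is an averaging argument of the kind used for projection theorems in \cite{K}.

\begin{lemma}\label{decay}
If $r$ was chosen small enough, then $\E|\hat\nu_{j,t}(\xi)|^2\ll|\xi|^{-2}$.
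\end{lemma}
\begin{proof}
Convolution with a probability measure does not increase Fourier coefficients, so we may ignore $\Sigma_j$. We regard $\psi=\psi_j$ as a map to $\C^3$ and write $\xi\circ d\psi_0=(\xi',\xi'')\in(\C^2)^*\times\C$.

If $|\xi'|\le|\xi''|$, the $s$-derivative of $\xi(\psi(ts,s))$ is $\xi''+O(r|\xi|)$, which has modulus $\gg|\xi|$. Integration by parts gives $|\hat\nu_{j,t}(\xi)|\ll|\xi|^{-1}$.

If $|\xi'|>|\xi''|$, we have to estimate
\[
\iint\chi(s)\chi(s')\,\E\,e^{2\pi i\Re\,\xi(\psi(ts,s)-\psi(ts',s'))}\,ds\,ds'.
\]
The $t$-gradient of $\xi(\psi(ts,s)-\psi(ts',s'))$ is $(s-s')(\xi'+O(r|\xi|))$, and all higher $t$-derivatives are $O(|\xi||s-s'|)$. Integrating by parts in $t$, we see that the expectation is $O((1+|\xi||s-s'|)^{-3})$. Its integral is $O(|\xi|^{-2})$.
\end{proof}

\begin{lemma}\label{variance}
Define $H$ and $H_W$ with $Q=Q_1:=L^{\delta_1}$. There is a $\beta>0$ such that, uniformly in $x$ and $v$,
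\[
\E\int_A|H-H_W|^2\,da\ll L^{-\beta}.
\]
\end{lemma}
\begin{proof}
Choose $0<\eta<1/2$ so small that $(1-\eta)/\delta_1=2+e$ with $e>0$. Put
\[
\Xi(Q)=\{\xi\in\Gamma^*:|\xi|\le Q,\ |\xi(v)|\le L^{\eta-1}\}.
\]
By Parseval's identity, (b), (\ref{mu}) and lemma~\ref{decay}, it suffices to bound the sum of $|\xi|^{-2}$ over $\Xi(Q_1)\setminus W^\perp$. All these $\xi$ satisfy $|\xi|>Q_0$, by lemma~\ref{plane}.

Let $Q_0\le Q\le Q_1$. We apply lemma~\ref{count} to $\Xi(Q)$, with $\sigma=L^{\eta-1}/Q\le Q^{-3-e}$. For $k=0,1,2,3$ it gives the bounds
\[
1,\qquad Q^{2-e},\qquad Q^{4-(3+e)/\kappa_2},\qquad Q^{3-(3+e)/\kappa_3},
\]
where $\kappa_2>3/2$ and $\kappa_3>3$ are arbitrary. For $k\ge5$ it gives $O(Q)$. In all these cases $\#\Xi(Q)\ll Q^{2-e'}$ for a fixed $e'\in(0,1]$.

If $k=4$, then $\Xi(Q)$ spans a real $2$-plane $U$. If $U=W^\perp$, there is nothing to count. Otherwise $\dim(U\cap W^\perp)\le1$. By lemma~\ref{plane}, two points of $\Xi(Q)$ at distance at most $Q_0$ differ by an element of $U\cap W^\perp$. So a set of diameter $Q_0$ contains $O(Q_0)$ points of $\Xi(Q)$. The disc of radius $Q$ in $U$ is covered by $O(Q^2/Q_0^2)$ such sets, and hence $\#\Xi(Q)\ll Q^2/Q_0$.

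In every case $\#(\Xi(Q)\setminus W^\perp)\ll Q^2Q_0^{-e'}$. Summing over dyadic values of $Q$, we find that our sum is $O(Q_0^{-e'}\log L)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{half}]
The second assertion is contained in prop.~\ref{upper}. For the first, take $\delta>\alpha$. Draw $t$ as above and, independently, $a\in A$ from Haar measure. Fix $x$, $v$, a large $L$ and an index $j$ with $W(v,L)\in O_j$. By lemma~\ref{variance}, Chebyshev's inequality, (a) and (c), the event
\begin{equation}\label{bad}
\dist(x+\Delta_Lv,\ a+\Sigma_j+S_{j,t})>L^{-\delta}/4
\end{equation}
has probability $O(L^{-\beta})$.

Fix an integer $I>23/\beta$. For each $j$ draw $I$ pairs $(t_{ji},a_{ji})$, all independently. For each integer $L$ fix an $L^{-2}$-net with $O(L^{22})$ points in the $11$-dimensional space of pairs $(x,v)$. The probability that (\ref{bad}) holds for all $I$ pairs, for some point of the net and some $j$ with $W(v,L)\in O_j$, is $O(L^{22-I\beta})$. This is summable over $L$. So almost surely it happens for only finitely many $L$.

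For such a choice, the translates of the sheets $(S_{j,t_{ji}},g_{j,t_{ji}})$ by $a_{ji}+\Sigma_j$ are $\delta$-intercepting. Indeed, given $x,u,v$ and a large $L$, put $L'=\lfloor L\rfloor$ and let $(x',v')$ be a nearest point of the net for $L'$. Choose $j$ such that $O_j$ contains $W(v',L')$ and $\C u+\C v$. Then one of the sheets with index $j$ has distance at most $L'^{-\delta}/4+O(1/L)\le L^{-\delta}$ from $x+\Delta_Lv$, and lemma~\ref{center}\,(2) applies to it.

Almost surely the smooth curves $a_{ji}+\Sigma_j+C_{j,t_{ji}}$ are also pairwise disjoint. Let $C$ be their union. Near each sheet the two equations of the sheet generate the ideal of $C$, so their ratio is a holomorphic map to $\P_1$ on the blow-up. Now prop.~\ref{rate} applies with $m=1$.
\end{proof}

\section{Brody curves on surfaces}
A projective surface which is not of general type is either covered by rational or elliptic curves, or is a modification of an abelian surface. This follows from the classification of surfaces and, for K3 surfaces, from \cite{MM}. In both cases no curve contains all Brody curves; in the second case this is thm.~\ref{class}. So a surface as in the main theorem would be of general type and would contradict the Green--Griffiths conjecture. Subject to that conjecture, the range $n\ge3$ is optimal.

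For a single point, the question posed in the introduction of \cite{W1} has a negative answer already in dimension two.

\begin{proposition}\label{surface}
Let $X$ be the blow-up of a simple abelian surface at its fifteen points of order two. Then the origin lies on a dense entire curve, but on no Brody curve.
\end{proposition}
\begin{proof}
The first claim is prop.~\ref{dense}. A Brody curve through the origin would project, after a shift of the parameter, to $z\mapsto zv$ with $v\ne0$. The closure $T$ of $\C v$ is not an elliptic curve, so $\dim T\ge3$. Being a torus, $T$ contains a point $y$ of order two. Apply prop.~\ref{miss} with $W=\Lie T$ and with local coordinates $g$ centered at $y$.
\end{proof}

\section{Rational points}
\begin{proposition}\label{overQ}
For every $n\ge3$ there is a diophantine abelian variety $A$ of dimension $n$ over $\Q$ such that $A(\Q)$ is Zariski dense.
\end{proposition}
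\begin{proof}
Every $n\ge3$ is a sum of numbers from $\{3,4,5\}$, and we may take products. By prop.~\ref{CM} it is therefore enough to find, in each of these three dimensions, a geometrically simple abelian variety of CM type over $\Q$ with a rational point of infinite order.

For $l\in\{7,15,11\}$ let $J$ be the Jacobian of the curve $y^2=x^l+1$, and let $\zeta=e^{2\pi i/l}$. The automorphism $x\mapsto\zeta x$ multiplies the form $x^{j-1}dx/y$, $1\le j<l/2$, by $\zeta^j$. Evaluate the $l$-th cyclotomic polynomial at the induced automorphism of $J$, and let $B$ be the identity component of the kernel. Then $B$ is Galois stable, hence defined over $\Q$. It has complex multiplication by $\Q(\zeta)$, of type
\[
\{1,2,3\},\qquad\{1,2,4,7\},\qquad\{1,2,3,4,5\}
\]
respectively. Each of these sets has trivial stabilizer in $(\Z/l\Z)^*$. So the types are primitive, and $B$ is geometrically simple of dimension $3$, $4$, $5$.

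By Poincar\'e reducibility $B$ is a quotient of $J$ over $\Q$. Using the point at infinity as base point, we get a non-constant map from the curve to $B$ which carries the hyperelliptic involution to $-1$. The points $(x,\sqrt{x^l+1})$ with $x\in\N$ have infinitely many images, all of degree at most two. By Northcott's theorem only finitely many of these are torsion points. Take one of infinite order. It is either rational or conjugate to its negative, so it is a rational point of $B$ or of a quadratic twist of $B$.
\end{proof}

\begin{remark}
Winkelmann's construction itself can also be carried out over a number field. Take $n=3$, $\K=\Q$ and $A$ as above. Choose the sets $\Sigma_j\subset A(\bar\Q)$ in prop.~\ref{weak} such that all the curves $a+C_{j,0}$, $a\in\Sigma_j$, are disjoint. Their union is a smooth curve defined over a number field. By prop.~\ref{rate} with $m=1$, all Brody curves in its blow-up lie in the exceptional divisor.
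\end{remark}

Thus a Zariski dense set of rational points does not force the Brody curves to have Zariski dense union. The same is true if bounded derivative is replaced by any fixed polynomial bound.

Two questions remain open here. We have not decided the case $\alpha=1/2$ of thm.~\ref{half}. Nor do we know whether, in every simple abelian variety over $\bar\Q$ of dimension at least three, all real subtori of dimension three are totally real.

\end{document}
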